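# Simplicity of the principal half-eigenvalues of singular and degenerate fully nonlinear elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet eigenvalue problem
$$|Du|^\alpha F(D^2u,Du,x)=\lambda |u|^\alpha u,\qquad \alpha>-1,$$
where $F$ is uniformly elliptic and positively homogeneous, with Lipschitz coefficients. Birindelli and Demengel constructed two principal half-eigenvalues for such operators and asked whether they are simple and isolated. This was known for particular operators in smooth domains whose boundary is connected or, in the plane, has two components. We prove it in every bounded Lipschitz domain, for every $\alpha>-1$. The result covers the normalized $p$-Laplacian for all $1<p<\infty$. The main step is a strong comparison principle, valid at critical points, for equations which are not in divergence form.

## 1. Introduction

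The subject of this paper is the eigenvalue problem
$$
|Du|^\alpha F(D^2u,Du,x)=\lambda\,\mu(x)|u|^\alpha u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$
where $\alpha>-1$, the weight $\mu$ is positive, and $F$ is uniformly elliptic and positively homogeneous. The operator may degenerate, blow up or be discontinuous where $Du=0$. Typical examples are $|Du|^\alpha$ times a Pucci operator, and the normalized $p$-Laplacian.

Two cases are well understood. The first eigenvalue of the $p$-Laplacian is simple for variational reasons [24]. If $\alpha=0$ and $F$ is globally Lipschitz in the gradient, there are two simple principal half-eigenvalues, one with a positive and one with a negative eigenfunction; see Quaas and Sirakov [26], Ishii and Yoshimura [20], and Armstrong [1].

For the general problem, the half-eigenvalues were constructed by Birindelli and Demengel [5, 6]; see [7, 13] for nonsmooth domains. In [8] they identify simplicity and isolation as the main questions left open by this theory. They proved simplicity in the radial setting [9]. They also proved it for operators $|Du|^\alpha(\tilde F(D^2u,x)+h(x)\cdot Du)$ with $\alpha\le0$ in smooth domains, provided that $\partial\Omega$ is connected, or that $n=2$ and $\partial\Omega$ has two components [8]. Crasta, Fragalà and Kawohl [15] proved simplicity for the normalized $p$-Laplacian when $\partial\Omega$ is connected and of class $C^{2,\beta}$, and pointed out that their method fails without connectedness. A Faber–Krahn inequality for this eigenvalue was recently obtained in [14] for $p\geq2$.

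The proofs in [8, 15] compare two eigenfunctions near a smooth boundary, where the gradients do not vanish. They do not carry information across the critical set, which already in an annulus separates the domain.

In this paper, we show that both half-eigenvalues are simple and isolated in every bounded Lipschitz domain. We follow the scheme of [1, Theorem 3.3], which goes back to Berestycki, Nirenberg and Varadhan [4]. By homogeneity, a multiple of one solution can be lowered onto another. A maximum principle in a boundary layer of small measure forces an interior contact, and the strong maximum principle spreads it. In [1], both principles are applied to the difference of the two functions, which satisfies a Pucci inequality. No such inequality is available for (1.1), and our task is to replace both steps.

For the first step, we push the supersolution outward along a vector field and use the small measure of the layer to absorb the errors. For the second, we prove a strong comparison principle at critical points. Results of this kind for the $p$-Laplacian were obtained by integral methods, under restrictions on $p$, by Damascelli and Sciunzi [16] and recently by Le [22]. Those methods need a divergence structure. Instead, we join two ordered solutions by a monotone family of solutions, and show that increasing the parameter dominates all small translations.

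Several of our tools are borrowed. Deformations between ordered $p$-harmonic functions were used by Lewis and Nyström [23], and sup-convolutions of variable radius by Caffarelli [10]. Our basic inequality is a form of the methods of Ishii and Lions [19] and Barles [3].

The results are stated in Section 2, and Section 3 collects the estimates obtained by doubling variables. The strong comparison principle is proved in Section 4, and simplicity and isolation in Section 5. Appendix A contains the interior regularity that we need.

## 2. Statements of main results

Let $\Omega\subseteq\mathbb R^n$, $n\ge2$, be a bounded connected open set which is locally the epigraph of a Lipschitz function. Let $\alpha>-1$, and let $\mu$ be Lipschitz and positive on $\bar\Omega$. We write $\mathbb S^n$ for the symmetric matrices and $|M|$ for the operator norm. For fixed $0<\gamma\le\Gamma$, set
$$
\mathcal P^+(M)=\sup_{\gamma I\le A\le\Gamma I}[-\operatorname{trace}(AM)],\qquad \mathcal P^-(M)=\inf_{\gamma I\le A\le\Gamma I}[-\operatorname{trace}(AM)].
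$$
The function $F:\mathbb S^n\times(\mathbb R^n\setminus\{0\})\times\Omega\to\mathbb R$ is subject to three conditions.

**(F1)** $\mathcal P^-(M-N)\le F(M,p,x)-F(N,p,x)\le\mathcal P^+(M-N)$.

**(F2)** There is $\Lambda>0$ such that $|F(0,q,x)|\le\Lambda|q|$ and, whenever $|p-q|\le|q|/2$,
$$|F(M,p,x)-F(M,q,y)|\le\Lambda(|M|+|q|)\Big(\frac{|p-q|}{|q|}+|x-y|\Big).$$

**(F3)** $F(tM,tp,x)=tF(M,p,x)$ for all $t>0$.

These hold for the Pucci operators, and for Bellman–Isaacs operators with uniformly bounded and uniformly Lipschitz diffusion and drift coefficients. They also hold for the normalized $p$-Laplacian, which up to a constant factor is
$$-\Delta u-(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle,\qquad 1<p<\infty .$$
The conditions are preserved when $F$ is replaced by $-F(-M,-p,x)$, which corresponds to changing the sign of $u$.

We use the notion of solution of Birindelli and Demengel.

**Definition 2.1.** Let $f$ be continuous. A lower semicontinuous function $u$ is a *supersolution* of
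$$|Du|^\alpha F(D^2u,Du,x)=f(u,x) \tag{2.1}$$
if the following hold.

(a) Whenever $\varphi\in C^2$, $u-\varphi$ has a local minimum at $x$, and $D\varphi(x)\ne0$, we have $|D\varphi(x)|^\alpha F(D^2\varphi(x),D\varphi(x),x)\ge f(u(x),x)$.

(b) If $u$ equals a constant $t$ in a ball, then $f(t,\cdot)\le0$ in that ball.

*Subsolutions* are defined symmetrically, and a *solution* is both. Other differential inequalities below are understood as in (a).

For $\alpha\ge0$, viscosity solutions in the usual sense [12] satisfy this definition. We call $\lambda>0$ an *eigenvalue* if (1.1) has a nonzero solution in $C(\bar\Omega)$. The principal half-eigenvalues are those with a positive or a negative eigenfunction. For their existence we refer to [5, 6, 7, 13]. Our main result is the following.

**Theorem 2.2.** *Assume (F1)–(F3), and let $\lambda$ be an eigenvalue with an eigenfunction $\varphi$ which is positive (negative) in $\Omega$. Then:*

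(i) *Every eigenfunction for $\lambda$ which is positive (negative) somewhere is a positive multiple of $\varphi$.*

(ii) *No other eigenvalue has a positive (negative) eigenfunction.*

(iii) *Some neighborhood of $\lambda$ contains no other eigenvalue.*

For odd operators, such as the normalized $p$-Laplacian, (i) says that the solutions of (1.1) form the line $\mathbb R\varphi$. We note that [8] allows less regular coefficients than we do.

Theorem 2.2 rests on a local statement.

**Theorem 2.3.** *Assume (F1)–(F3). Let $u$ be a supersolution and $v$ a subsolution of (2.1), both locally Lipschitz, with $v\le u$ and $u(x_0)=v(x_0)$. Suppose $f$ is Lipschitz near $(u(x_0),x_0)$ and $f(u(x_0),x_0)\neq0$. Then $u\equiv v$ near $x_0$.*

Nothing is assumed about the gradients at $x_0$, and solutions are automatically locally Lipschitz (Lemma 3.4). The condition $f\ne0$ cannot be dropped. Indeed, for $\alpha>0$ both $0$ and $|x_1|^{1+2/\alpha}$ solve $-|Du|^\alpha\Delta u=-Cu$ with a suitable $C>0$.

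## 3. Doubling the variables

Fix an integer $m\ge2$ with
$$m(1+\alpha)>1 .$$
Given points $x,y$, we write $\ell=|x-y|$. We denote by $D^2\psi[a,b]$ the second derivative of $t\mapsto\psi(x+ta,y+tb)$ at $t=0$.

Changes of the dependent variable will lead us to equations
$$G(D^2u,Du,x)=g(Du)f(u,x),\qquad g(p)=\min\{|p|,T\}^{-\alpha},\quad 1\le T\le\infty, \tag{3.1}$$
understood as in Definition 2.1. Here $G$ satisfies (F1) and, for $|p-q|\le|q|/2$,
$$|G(0,q,x)|\le\Lambda[q],\qquad |G(M,p,x)-G(M,q,y)|\le\Lambda(|M|+[q])\Big(\frac{|p-q|}{|q|}+\ell\Big). \tag{3.2}$$
The symbol $[q]$ stands for $|q|$, except that $[q]=|q|+|q|^2$ is also allowed in Lemmas 3.1 and 3.2. For $|p-q|\le |q|/2$ we have $|g(p)-g(q)|\le Cg(q)|p-q|/|q|$.

The first lemma is a familiar device for singular equations; compare [5, 17].

**Lemma 3.1.** *Let $u$ be a supersolution of (3.1) with $f\ge f_0>0$, and let $K\geq0$. Then there is no point $x_0$ at which $u+K|\cdot-x_0|^{m+1}$ has a local minimum.*

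*Proof.* Suppose there is. After increasing $K$, the minimum is strict on a closed ball. Let $x_y$ minimize $u+K|\cdot-y|^{m+1}$ on this ball, so that $x_y\to x_0$ as $y\to x_0$. If $x_y\ne y$, then (a) gives
$$f_0\le C|x_y-y|^{m(1+\alpha)-1}, \tag{3.3}$$
which is false for $y$ near $x_0$. Hence $x_y=y$, and $u(y)\le u(y')+K|y-y'|^{m+1}$ for all $y,y'$ near $x_0$. Thus $u$ is constant near $x_0$, contrary to (b). ∎

The next lemma is used in all our estimates. Its important feature is the favorable term $c_0\theta h_2^+$.

**Lemma 3.2.** *There are $c_0>0$ and $C_0\ge2$, depending only on $n,\gamma,\Gamma,\Lambda$, with the following property. Suppose*
$$G(D^2v,Dv,x)\le h_1(Dv,v,x),\qquad G(D^2u,Du,x)\ge h_2(Du,u,x),$$
*where $h_1,h_2$ are continuous for nonzero gradients. Let $v(x)-u(y)-\psi(x,y)$ have a local maximum at $(x,y)$, with $\psi$ of class $C^2$ nearby. Put $p=D_x\psi$ and $q=-D_y\psi$. Assume that $q\ne0$, that*
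$$C_0\Big(\frac{|p-q|}{|q|}+\ell\Big)\le\theta\le1,$$
*and that for some $A\ge0$ and $Z\in\mathbb S^n$,*
$$D^2\psi[a,b]\le A|a-b|^2+\langle Za,a\rangle\quad\text{for all }a,b.$$
*Write $h_1=h_1(p,v(x),x)$ and $h_2=h_2(q,u(y),y)$. Then for every unit vector $e$,*
$$h_1-h_2\ \ge\ \mathcal P^-(Z)+\frac\gamma2\big(\langle Ze,e\rangle-D^2\psi[e,-e]\big)^++c_0\theta h_2^+-C_0\big(A\theta^2+\theta[q]\big). \tag{3.4}$$

*Proof.* For each $\varepsilon>0$, [12, Theorem 3.2] provides $X,Y\in\mathbb S^n$ with $G(X,p,x)\le h_1$, $G(Y,q,y)\ge h_2$ and
$$\langle Xa,a\rangle-\langle Yb,b\rangle\le D^2\psi[a,b]+\varepsilon(|a|^2+|a-b|^2).$$
The last term changes $A$ and $Z$ by $O(\varepsilon)$. Since (3.4) does not involve $X$ or $Y$, we may send $\varepsilon\to0$ at the end, and we omit it.

Taking $a=b$ shows that $P:=Z+Y-X\ge0$. Taking $(a,b)=(e,-e)$ gives
$$|P|\ge\langle Ze,e\rangle-D^2\psi[e,-e].$$
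Now let $a$ be a unit eigenvector of $Y$ with eigenvalue $\pm|Y|$, and take $b=(1\mp\theta)a$. Then $\langle Yb,b\rangle\le\langle Ya,a\rangle-\theta|Y|$, so
$$|P|\ge\theta|Y|-A\theta^2.$$
If $C_0\ge4\Lambda/\gamma$, then (F1) and (3.2) yield
$$
\begin{aligned}
h_1-h_2&\ge\mathcal P^-(Z)+\gamma|P|-\tfrac\gamma4\theta(|Y|+[q])\\
&\ge \mathcal P^-(Z)+\tfrac\gamma2|P|+\tfrac\gamma4\theta|Y|-\tfrac\gamma2A\theta^2-\tfrac\gamma4\theta[q].
\end{aligned}
$$
It remains to use $h_2^+\le n\Gamma|Y|+\Lambda[q]$. ∎

We also need Hopf's lemma. The usual proof applies, because the barrier has no critical points.

**Lemma 3.3.** *Let $u$ be continuous with $G(D^2u,Du,x)\ge0$ near a closed ball $\bar B$. Suppose $x_1\in\partial B$ and $u>u(x_1)$ in $B$. Then the lower inner normal derivative of $u$ at $x_1$ is positive, and $x_1$ is not a local minimum. In particular, a nonnegative solution of this inequality in a connected open set is positive or identically zero.*

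*Proof.* Let $B=B(z,R)$ and $\beta=|x-z|^{-j}-R^{-j}$. For large $j$,
$$\mathcal P^+(D^2\beta)+\Lambda|D\beta|<0\quad\text{for }0<|x-z|\le 2R. \tag{3.5}$$
For small $\varepsilon$, the function $u-u(x_1)-\varepsilon\beta$ is nonnegative on the boundary of the annulus $R/2<|x-z|<R$. By (3.5) it has no interior minimum, so it is nonnegative in the annulus. This gives the first claim. If $x_1$ were a local minimum of $u$, then $u(x_1)+\varepsilon\beta$ would touch $u$ from below at $x_1$, contradicting (3.5). ∎

The following version of the Ishii–Lions estimate requires no regularity of the domain.

**Lemma 3.4.** *There are $c_1,C_1>0$, depending only on $n,\alpha,\gamma,\Gamma,\Lambda$, such that the following holds. Let $O\subseteq B_r$ be open, with $r\le1$, and let $u\in C(\bar O)$ solve (3.1) in $O$. Suppose that $L>0$ satisfies $\operatorname{osc}_Ou\le Lr$,*
$$|u(x)-u(y)|\le L|x-y|\quad\text{for }x\in\partial O\cap B_r,\ y\in\bar O,$$
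*and*
$$r\,(L^{-1}+L^{-1-\alpha})\sup_O|f(u(\cdot),\cdot)|\le c_1. \tag{3.6}$$
*Then $u$ is $C_1L$-Lipschitz on $\bar O\cap B_{r/2}$.*

*Proof.* For a large $K$, set
$$\omega_r(\ell)=\ell-\frac{\ell^2}{8r},\qquad d(z)=1-\frac{|z|^2}{r^2},\qquad \zeta=\frac{KL}{d^2},\qquad\psi(x,y)=\zeta\Big(\frac{x+y}2\Big)\omega_r(\ell).$$
On $[0,2r]$ we have $\omega_r(\ell)\ge3\ell/4$ and $1/2\le\omega_r'\le1$. It suffices to show that $\Phi=u(x)-u(y)-\psi\le0$ for all $x,y\in\bar O$ with midpoint in $B_r$.

Suppose not. Wherever $\Phi>0$, we have $0<\ell\le2rd^2/K$, with $d$ evaluated at the midpoint. Along a maximizing sequence, $\ell$ stays away from zero by uniform continuity, and hence so does $d$. The supremum is therefore attained at a pair $x,y\in B_r$. Since $\psi\ge L\ell$, neither point lies on $\partial O$.

We have $|D\zeta|\le C\zeta/(rd)$ and $|D^2\zeta|\le C\zeta/(rd)^2$. For large $K$, it follows that $|p|,|q|\in[\zeta/4,2\zeta]$ and that Lemma 3.2 applies with
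$$\theta=\frac{C\ell}{rd},\qquad A=\frac{C\zeta}\ell,\qquad Z=\frac{C\zeta\ell}{(rd)^2}I .$$
Each of $|Z|$, $A\theta^2$ and $\theta|q|$ is at most $C\zeta/(Kr)$. For $e=(x-y)/\ell$ we have $D^2\psi[e,-e]=-\zeta/r$. Fixing $K$ large, we obtain
$$\frac{\gamma\zeta}{4r}\le h_1-h_2\le C(1+\zeta^{-\alpha})\sup_O|f(u(\cdot),\cdot)|.$$
As $\zeta\ge L$, this contradicts (3.6) if $c_1$ is small. ∎

Taking $O=B_r$ and $L$ large shows that solutions are locally Lipschitz, with local bounds depending only on bounds for $u$ and $f$.

We shall solve Dirichlet problems under the following hypothesis.

**(H)** $T<\infty$, and $f$ is bounded, Lipschitz, at least $f_0>0$, and strictly decreasing in its first variable.

Under (H), if $z_1\ge z_2-\varepsilon$ with $\varepsilon\geq0$, and $|p-q|\le|q|/2$, then
$$g(p)f(z_1,x)-g(q)f(z_2,y)\le Cg(q)\Big(\frac{|p-q|}{|q|}+\ell+\varepsilon\Big). \tag{3.7}$$

**Lemma 3.5.** *Assume (H), and let $O$ be bounded and open.*

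(i) *Let $v$ be a subsolution and $u$ a supersolution of (3.1) in $O$, bounded and respectively upper and lower semicontinuous on $\bar O$. If $v\le u$ on $\partial O$, then $v\le u$ in $O$.*

(ii) *Let $\underline z,\bar z\in C(\bar O)$ be a subsolution and a supersolution, and let $\phi\in C(\partial O)$ satisfy $\underline z\le\phi\le\bar z$. Suppose that at each point of $\partial O$, either $\underline z=\bar z$ or there is an exterior sphere. Then there is a solution $z\in C(\bar O)$ with $z=\phi$ on $\partial O$ and $\underline z\le z\le\bar z$.*

*Proof.* (i) Suppose $\varepsilon_0=\max(v-u)>0$, and maximize $v(x)-u(y)-\ell^{m+1}/\sigma$. As $\sigma\to0$, the maximum points remain in a compact subset of $O$ and satisfy $v(x)-u(y)\ge\varepsilon_0$ and $\ell^{m+1}/\sigma\to0$ (see [12, Section 3]). By Lemma 3.1, $x\ne y$. Here $p=q$ and $\ell|q|\to0$. Lemma 3.2, with $A=m|q|/\ell$, $Z=0$ and $\theta=C_0\ell$, gives
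$$f(v(x),x)-f(u(y),y)\ge-C\ell|q|/g(q)\ge-C\ell(1+|q|)\to0 .$$
This contradicts the strict monotonicity of $f$.

(ii) We use Perron's method [12, Section 4]. Let $z$ be the supremum of the subsolutions $w\ge\underline z$, upper semicontinuous on $\bar O$, with $w\le\phi$ on $\partial O$. By (i), $z\le\bar z$.

If $\bar B(y_1,R)\cap\bar O=\{x_1\}$, consider the functions
$$\phi(x_1)\pm\big(\varepsilon+K(R^{-j}-|x-y_1|^{-j})\big).$$
For $j$ and then $K$ large, these are strict classical upper and lower barriers without critical points. Thus the envelopes $z^*$ and $z_*$ equal $\phi$ on all of $\partial O$.

The usual arguments show that $z^*$ is a subsolution and that $z_*$ satisfies (a). Clause (b) is automatic for subsolutions, since $f>0$. If $z_*\equiv t$ in a ball $B(x_0,2\rho)$, then $t+\varepsilon(\rho^{m+1}-|x-x_0|^{m+1})$ is a subsolution for small $\varepsilon$. Taking its maximum with $z^*$ in that ball contradicts the definition of $z$. Hence $z_*$ is a supersolution, and $z^*=z_*$ by (i). ∎

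## 4. A strong comparison principle

We first treat two solutions of (3.1) under (H). They are of class $C^1$ by Theorem A.1. The following lemma handles contact at noncritical points; compare [8, Section 4].

**Lemma 4.1.** *Assume (H). Let $v\le u$ be solutions of (3.1) in an open set $O$, and put $Q=\{u>v\}$. Then $Du=Dv=0$ on $\partial Q\cap O$.*

*Proof.* The gradients agree on $\partial Q\cap O$, and the points at which $Q$ has an interior ball are dense in this set. If the claim fails, we may therefore assume that $0\in\partial Q$, $B(Re_n,R)\subseteq Q$ and $\xi=Du(0)\ne0$.

Let $\phi(x)=|x-2e_n|^{-j}-(2.1)^{-j}$, with $j$ so large that $\mathcal P^+(D^2\phi)\le-c<0$ on $\bar B_1$. Then $\phi(0)>0$, and $\phi<0$ on $\partial B_1\cap\{x_n\le1/10\}$. Put $\kappa=r+\sup_{B_{2r}}|Du-\xi|$. Take $r$ so small that $\kappa<\min\{\phi(0),|\xi|/4\}$ and $\partial B_r\cap\{x_n\ge r/10\}\subseteq Q$.

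Let $(x,y)$ maximize
$$\Phi(x,y)=v(x)-u(y)-\xi\cdot(x-y)-\frac\kappa\sigma\ell^2+\sigma\phi(x/r)$$
over $\bar B_r\times\bar B_{2r}$. Comparison with $(x,x)$ shows that $\ell\le\sigma$. Comparison with $(0,0)$ then gives
$$\sigma\phi(0)\le\Phi(x,y)\le v(x)-u(x)+\kappa\sigma+\sigma\phi(x/r).$$
For small $\sigma$ this excludes $|x|=r$, so the maximum is interior. Moreover,
$$v(x)\ge u(y)-C\sigma,\qquad |q-\xi|\le2\kappa,\qquad |p-q|\le C\sigma/r.$$
Apply Lemma 3.2 with $A=2\kappa/\sigma$, $Z=-\sigma r^{-2}D^2\phi(x/r)$ and $\theta=C\sigma/r$. Together with (3.7), it gives
$$c\,\sigma r^{-2}\le C(\kappa\sigma r^{-2}+\sigma r^{-1}),$$
where $C$ is independent of $r$ and $\sigma$. This is false for small $r$. ∎

**Proposition 4.2.** *Assume (H). If $v\le u$ are solutions of (3.1) in a connected open set $O$, then either $v<u$ in $O$ or $v\equiv u$.*

*Proof.* Otherwise we may assume that $0\in\partial Q\cap O$, where $Q=\{u>v\}$. By Lemma 4.1, there is $R\le1/2$ such that $\bar B_{4R}\subseteq O$ and $|Du|,|Dv|\le1$ in $B_{4R}$. Let $\omega$ be a nondecreasing modulus of continuity for $Du$ and $Dv$ on this ball.

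*Step 1: a family joining $v$ to $u$.* For $\delta>0$ and $0\le t\le\delta$, define
$$N=\{x\in B_{3R}:0<u-v<\delta\},\qquad E=\bar N\cap\bar B_{2R},$$
$$\underline u_t=\max\{v,\,u-\delta+t\},\qquad\bar u_t=\min\{u,\,v+t\}.$$
Since $u$ and $v$ are solutions and $f$ is decreasing, $\underline u_t$ is a subsolution and $\bar u_t$ is a supersolution. For clause (b), note that if $\bar u_t$ were constant in a ball, then $u$ or $v$ would be constant in a smaller ball.

We have $\underline u_t\le\bar u_t$ on $\bar N$. Equality holds on $\partial N\cap B_{3R}$, because $u-v\in\{0,\delta\}$ there. The remaining points of $\partial N$ have exterior spheres. By Lemma 3.5, there are solutions $u_t\in C(\bar N)$ with boundary values $\underline u_t$, and
$$\underline u_t\le u_t\le\bar u_t,\qquad u_0=v,\qquad u_\delta=u,\qquad t\mapsto u_t\ \text{ is nondecreasing}.$$

*Step 2: the family has small gradient.* We claim that for every $\varepsilon>0$ there are $\delta,r>0$ such that
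$$|u_t(x)-u_t(y)|\le\varepsilon|x-y|\quad\text{for }t\in[0,\delta],\ x\in E,\ y\in\bar N,\ |x-y|<r/2. \tag{4.1}$$
Let $L=\varepsilon/C_1$. By Lemma 4.1, we can choose $r\le R/2$ so that $|Du|,|Dv|\le L/4$ within distance $2r$ of $\partial Q\cap\bar B_{3R}$. We may also require (3.6), since $f$ is bounded. Next choose $\delta\le Lr/2$ so small that $\bar N$ lies within distance $r$ of $\partial Q\cap\bar B_{3R}$. This is possible by compactness.

If $x\in E$, then $v$, $\underline u_t$ and $\bar u_t$ are $L/4$-Lipschitz in $B(x,r)$. The last two agree on $\partial N\cap B(x,r)$, and $v\le u_t\le v+\delta$. Thus Lemma 3.4 applies in $N\cap B(x,r)$ and gives (4.1).

We fix $\delta$ and $r$ corresponding to $\varepsilon=\zeta_*^m$. The constant $\zeta_*\in(0,R^2]$ is determined at the end of Step 3, independently of $\delta$ and $r$.

*Step 3: increasing $t$ dominates small translations.* Let $\eta(x)=R^2-|x|^2$ and $H(\zeta)=(\zeta^+)^{m+1}/(m+1)$, and define
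$$\psi(x,y)=\sigma\Big[H\Big(\frac\ell\sigma-\eta(x)\Big)-H(-\eta(x))\Big]=\int_0^\ell\Big(\Big(\frac s\sigma-\eta(x)\Big)^+\Big)^mds .$$
We claim that for all small $\sigma>0$ and all $t\in[0,\delta-4\sigma]$,
$$\Phi(x,y):=u_t(x)-u_{t+4\sigma}(y)-\psi(x,y)\le4\sigma\,\omega(4\sigma)\quad\text{on }E\times E. \tag{4.2}$$
Suppose that this fails at a maximum point $(x,y)$. We first locate this point.

As $\sigma\to0$, $\psi\to\infty$ uniformly on $\{\ell\ge r/2\}$. Hence $\ell<r/2$, and (4.1) and monotonicity in $t$ give $\psi<\varepsilon\ell$. Since $\psi\ge\ell/2$ when $\ell\ge4\sigma$, we obtain $0<\ell<4\sigma$. Since $\psi\ge\ell\,((-\eta(x))^+)^m$, we obtain $|x|<\sqrt2R$. Thus $x,y\in B_{2R}$ for small $\sigma$.

Next, neither point lies on $\partial N$. There are four cases.

- If $x\in\partial Q$, then $\Phi\le v(x)-v(y)\le\ell\omega(\ell)$, because $Dv(x)=0$.
- If $y\in\partial Q$, then $\Phi\le u(x)-u(y)\le\ell\omega(\ell)$, because $Du(y)=0$.
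- If $(u-v)(x)=\delta$, then $\Phi\le u(x)-u(y)-4\sigma\le0$.
- If $(u-v)(y)=\delta$, then $\Phi\le v(x)-v(y)-4\sigma\le0$.

So $(x,y)$ is an interior maximum. Put $\zeta=\ell/\sigma-\eta(x)$. If $\zeta\le0$, then $\psi(x,y)=0$ and $\psi(x,y')\le\sigma^{-m}|y'-y|^{m+1}$, which contradicts Lemma 3.1 for $u_{t+4\sigma}$. Hence $\zeta>0$ and $|q|=\zeta^m$. By (4.1) we have $|q|\le\varepsilon$, that is,
$$0<\zeta\le\zeta_* .$$

We now estimate the derivatives of $\psi$. Set
$$\zeta_0=(-\eta(x))^+,\qquad\tau=\sigma\,\frac{\zeta-\zeta_0}\zeta=\min\Big\{\sigma,\frac\ell\zeta\Big\}.$$
Then $\ell\le4\tau$, and $\sigma(\zeta^j-\zeta_0^j)\le j\tau\zeta^j$ for $j\geq1$. Since $|D\eta|\le2$ and $p-q=-\sigma(\zeta^m-\zeta_0^m)D\eta$, we have $|p-q|\le2m\tau|q|$. Differentiating again,
$$
\begin{aligned}
D^2\psi[a,b]\le{}&\Big(\frac{m\zeta^{m-1}}\sigma+\frac{\zeta^m}\ell\Big)|a-b|^2+4m\zeta^{m-1}|a-b||a|\\
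&+\big(4m\sigma(\zeta^{m-1}-\zeta_0^{m-1})+2\sigma(\zeta^m-\zeta_0^m)\big)|a|^2\\
\le{}&C\zeta^{m-1}\big(\tau^{-1}|a-b|^2+\tau|a|^2\big).
\end{aligned}
$$
Because $u_t(x)>u_{t+4\sigma}(y)$, inequality (3.7) gives $h_1-h_2\le C_2\tau g(q)$. Also $h_2\ge f_0g(q)$ and $g(q)=\zeta^{-m\alpha}$. Choose a constant $\Theta\ge C_0(2m+4)$ with $c_0f_0\Theta\ge C_2+1$. For small $\sigma$, Lemma 3.2 applies with $\theta=\Theta\tau$ and yields
$$C_2\tau g(q)\ge(C_2+1)\tau g(q)-C\tau\zeta^{m-1}.$$
Therefore $1\le C\zeta_*^{m(1+\alpha)-1}$, where $C$ depends only on $m$ and the constants of the equation. We choose $\zeta_*$ so small that this is false. This proves (4.2).

*Step 4: conclusion.* Let $B$ be the largest ball in $Q$ centered at a given point of $Q$. If that point is close enough to $0$, then $B\subseteq N\cap B_{R/2}$, $\operatorname{diam}B\le\delta R^2/8$, and there is a point $x_1\in\partial B\cap\partial Q$.

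Given $y\in B$ and a large integer $j$, put $\sigma=\delta/(4j)$ and $y_i=x_1+(i/j)(y-x_1)$. These points lie in $E$, and $|y_{i+1}-y_i|\le\sigma R^2/2\le\sigma\eta(y_i)$. Hence $\psi(y_i,y_{i+1})=0$. Summing (4.2) at $(y_i,y_{i+1})$ with $t=4i\sigma$, for $0\le i<j$, we find
$$v(x_1)-u(y)\le\delta\,\omega(\delta/j).$$
Letting $j\to\infty$ gives $u\ge v(x_1)=u(x_1)$ in $B$. The inequality is strict, since $u$ has no local minimum by Lemma 3.1. Now Lemma 3.3 gives $Du(x_1)\ne0$, in contradiction with Lemma 4.1. ∎

*Proof of Theorem 2.3.* After a change of sign, which exchanges the roles of $u$ and $v$, we may assume $f(t_0,x_0)>0$, where $t_0=u(x_0)$. Near $x_0$, write
$$u=t_0+\frac{e^{k\tilde u}-1}k,\qquad v=t_0+\frac{e^{k\tilde v}-1}k .$$
By (F3), $\tilde u$ is a supersolution and $\tilde v$ a subsolution of
$$|Dw|^\alpha F(D^2w+k\,Dw\otimes Dw,Dw,x)=\hat f(w,x),$$
where
$$\hat f(z,x)=e^{-k(1+\alpha)z}f\Big(t_0+\frac{e^{kz}-1}k,x\Big).$$
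For large $k$, the function $\hat f$ is positive, Lipschitz and strictly decreasing in $z$ near $(0,x_0)$. Compose it in $z$ with a strictly increasing Lipschitz map of $\mathbb R$ into a small interval, equal to the identity near $0$. The resulting function has the properties required in (H).

Let $T\ge1$ exceed the Lipschitz constants of $\tilde u$ and $\tilde v$ near $x_0$, and set
$$G(M,p,x)=F\big(M+k\min\{1,T/|p|\}\,p\otimes p,\ p,\ x\big).$$
The matrix added to $M$ is a Lipschitz function of $p$ which vanishes at $0$. Hence $G$ satisfies (F1) and (3.2) with $[q]=|q|$ and a larger $\Lambda$. Test functions for $\tilde u$ and $\tilde v$ have gradients of length at most $T$. So near $x_0$, these functions are a supersolution and a subsolution of an equation (3.1) which satisfies (H).

In any small ball $B(x_0,\rho)$, Lemma 3.5 provides solutions $\hat v,\hat u$ with boundary values $\tilde v,\tilde u$, and
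$$\tilde v\le\hat v\le\hat u\le\tilde u .$$
These solutions agree at $x_0$, so they coincide by Proposition 4.2. Thus $u=v$ on $\partial B(x_0,\rho)$ for every small $\rho$. ∎

## 5. Simplicity and isolation of the principal eigenvalues

To apply Theorem 2.3, we must produce an interior contact point. We absorb $\lambda$ into $\mu$ and consider
$$|Du|^\alpha F(D^2u,Du,x)=\mu(x)|u|^\alpha u\quad\text{in }\Omega. \tag{5.1}$$
The operator $G(M,p,x)=F(M+p\otimes p,p,x)$ satisfies (F1), and (3.2) with $[q]=|q|+|q|^2$. If $v$ is a subsolution of (5.1), then $V=\log v$ satisfies
$$G(D^2V,DV,x)\le\mu|DV|^{-\alpha}\quad\text{in }\{v>0\}. \tag{5.2}$$
If $u$ is a positive supersolution and $0\le\varepsilon<1$, then by (F3) the function $U=(1-\varepsilon)\log u$ satisfies
$$F\Big(D^2U+\frac{DU\otimes DU}{1-\varepsilon},DU,x\Big)\ge(1-\varepsilon)^{1+\alpha}\mu|DU|^{-\alpha}.$$
Hence, by (F1),
$$G(D^2U,DU,x)\ge(1-\varepsilon)^{1+\alpha}\mu|DU|^{-\alpha}+\gamma\varepsilon|DU|^2. \tag{5.3}$$

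The next proposition takes the place of the maximum principle in small domains used in [1, 4]. It needs no information on the gradients near $\partial\Omega$.

**Proposition 5.1.** *Let $u\in C(\Omega)$ be a positive supersolution of (5.1). Let $v\in C(\bar\Omega)$ be a subsolution which is positive somewhere and satisfies $v\le0$ on $\partial\Omega$. Then $v/u$ attains its supremum in $\Omega$.*

*Proof.* We begin with two constructions. First, there is a smooth vector field $\nu$ such that
$$x+\sigma(\nu(x)+z)\in\Omega\quad\text{for all }x\in\bar\Omega,\ |z|\le3,\ 0<\sigma\le\sigma_0. \tag{5.4}$$
Indeed, since $\Omega$ is Lipschitz, $\bar\Omega$ is covered by finitely many open sets in each of which (5.4) holds with a constant vector $\nu_i$. Let $\nu=\sum\chi_i\nu_i$ for a subordinate partition of unity. The point in (5.4) is reached from $x$ by the successive steps $\sigma\chi_i(x)(\nu_i+z)$. For small $\sigma$, each step with $\chi_i(x)>0$ ends in $\Omega$.

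Second, for every $K>0$ there are a function $\beta\in C^2(\bar\Omega)$ and an open set $W\supseteq\partial\Omega$ such that
$$|\beta|\le\tfrac12,\quad|D\beta|\le1\ \text{ on }\bar\Omega,\qquad\mathcal P^-(D^2\beta)\ge K\ \text{ in }W\cap\Omega. \tag{5.5}$$
To see this, solve $\mathcal P^-(D^2\beta)=K\chi$ with zero boundary values in a large ball, where $0\le\chi\le1$ is smooth and equals $1$ near $\partial\Omega$. The Alexandrov–Bakelman–Pucci inequality and the interior $W^{2,2n}$ and Schauder estimates for Pucci's equation [11, Chapters 3, 7 and 8] show that $\beta\in C^2(\bar\Omega)$ and
$$\|\beta\|_{C^1(\bar\Omega)}\le CK\|\chi\|_{L^{2n}}.$$
Since $|\partial\Omega|=0$, the right side can be made arbitrarily small.

Now define $S(\zeta)=\int_0^\zeta(t^+/(1-t))^m\,dt$ for $\zeta<1$, and $S(\zeta)=+\infty$ for $\zeta\ge1$. Put
$$z=\frac{y-x}\sigma-\nu(x),\qquad\zeta=|z|-1+\beta(x),\qquad\psi(x,y)=\sigma S(\zeta).$$
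Let $V=\log v^+$ and $U=(1-J\sigma)\log u$. The constants $J\ge1$ and $K$ will be fixed below, in this order, and then $\sigma$ is taken small. In particular, $J\sigma\le1/2$.

Where $\psi$ is finite we have $|z|<5/2$, so (5.4) confines $y$ to a compact subset of $\Omega$. Hence $V(x)-U(y)-\psi(x,y)$ attains its maximum at a point with $v(x)>0$ and $\zeta<1$. In particular, $x,y\in\Omega$. We claim that
$$x\notin W. \tag{5.6}$$

Suppose $x\in W$. If $\zeta\le0$, then $\psi(x,y')\le C_\sigma|y'-y|^{m+1}$ near $y$, which contradicts Lemma 3.1 for $U$. So $0<\zeta<1$ and $|z|\ge1/2$. Let $s=S'(\zeta)=|q|$. Then
$$s\le S''(\zeta)=\frac{ms}{\zeta(1-\zeta)}\le2m\big(s^{1-1/m}+s^{1+1/m}\big).$$
In the following estimates, the constants are independent of $J$, $K$ and $\sigma$. Direct differentiation gives $|p-q|/|q|+\ell\le C\sigma$ and
$$D^2\psi[a,b]\le CS''(\zeta)\big(\sigma^{-1}|a-b|^2+\sigma|a|^2\big)+\sigma s\langle D^2\beta(x)a,a\rangle .$$
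By (5.2) and (5.3),
$$h_1-h_2\le CJ\sigma s^{-\alpha}-\gamma J\sigma s^2,\qquad h_2\ge cs^{-\alpha}.$$
Apply Lemma 3.2 with $\theta=\Theta\sigma$, use (5.5), and divide by $\sigma$. We obtain constants $c_3>0$ and $C_3,C_4\ge1$ such that, for every $\Theta\in[C_3,1/\sigma]$,
$$Ks+\gamma Js^2+c_3\Theta s^{-\alpha}\le C_4\Big(Js^{-\alpha}+\Theta^2\big(s^{1-1/m}+s^2\big)\Big). \tag{5.7}$$

The three terms on the left exclude intermediate, large and small values of $s$, respectively. Fix $J$ with $\gamma J\ge2C_4C_3^2$. Taking $\Theta=C_3$ gives $s\le s_1$, because $-\alpha<2$. Taking $\Theta=\max\{C_3,2C_4J/c_3\}$ gives $s\ge s_0>0$, because $-\alpha<1-1/m$. The bounds $s_0,s_1$ do not depend on $K$ or $\sigma$. Thus (5.7) bounds $K$ by a constant, and any larger choice of $K$ proves (5.6).

Finally, let $v(x')>0$ and $y'=x'+\sigma\nu(x')$. Then $\psi(x',y')=0$, and so
$$\frac{v(x')}{u(y')^{1-J\sigma}}\le\frac{v(x)}{u(y)^{1-J\sigma}} .$$
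Letting $\sigma\to0$, we see that $v(x')/u(x')$ is at most the maximum of $v/u$ over the compact set $\bar\Omega\setminus W\subseteq\Omega$. ∎

We can now extend the case $f=0$ of [1, Theorem 3.3] to our operators.

**Theorem 5.2.** *If the functions in Proposition 5.1 are locally Lipschitz, then $v\equiv tu$ for some $t>0$.*

*Proof.* Let $t=\max_\Omega v/u$. By (F3), $tu$ is a supersolution, and $v\le tu$. The set $\{v=tu\}$ is nonempty and closed in $\Omega$. The function $\mu(x)|z|^\alpha z$ is positive and locally Lipschitz for $z>0$, so this set is open by Theorem 2.3. Hence it is all of $\Omega$. ∎

*Proof of Theorem 2.2.* By symmetry, we may assume $\varphi>0$. Eigenfunctions are locally Lipschitz by Lemma 3.4, so (i) follows from Theorem 5.2.

For (ii), suppose that eigenvalues $\lambda'<\lambda''$ have positive eigenfunctions $v$ and $u$, respectively. By (5.3), $u^{1-\varepsilon}$ is a supersolution of the equation for $\lambda'$ for all small $\varepsilon\ge0$. By Theorem 5.2, all these functions are proportional to $v$. Then $u$ is constant, which is impossible.

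For (iii), we follow the compactness argument of [1, Lemma 5.3]. We first claim that there are $\kappa\in(0,1)$ and $C>0$ such that every eigenfunction $v$ with eigenvalue at most $2\lambda$ satisfies
$$v^\pm(x)\le C\|v^\pm\|_\infty\operatorname{dist}(x,\partial\Omega)^\kappa. \tag{5.8}$$
We use a cone barrier of Miller's type [25]. Place a boundary point at the origin, with an exterior cone of fixed size about the axis $-e_n$. Outside the corresponding infinite cone, the function
$$\beta(x)=|x|^\kappa\big(2e^k-e^{-kx_n/|x|}\big)$$
satisfies $\mathcal P^-(D^2\beta)\ge c|x|^{\kappa-2}$ if $k$ is large and $\kappa$ is then small. For $\kappa=0$, this holds because $x_n/|x|$ has no critical points there except on the positive $x_n$-axis, where its Hessian is nonpositive and nonzero. The case of small $\kappa$ follows by continuity and homogeneity.

Since $\beta$ and $|x||D\beta|$ are comparable to $|x|^\kappa$, we obtain
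$$|D\beta|^\alpha F(D^2\beta,D\beta,x)\ge c>0\quad\text{in }\Omega\cap B_{r_0}$$
for a fixed $r_0$. If $v^+\not\equiv0$ and $C$ is large, then $v-C\|v^+\|_\infty\beta$ is nonpositive on the boundary of this set and has no interior maximum. This proves (5.8) for $v^+$. The proof for $v^-$ is symmetric.

Suppose now that eigenvalues $\lambda_j\ne\lambda$ converge to $\lambda$, with eigenfunctions $v_j$ normalized by $\|v_j\|_\infty=1$. By Lemma 3.4 and (5.8), a subsequence converges uniformly on $\bar\Omega$ to some $v$ with $\|v\|_\infty=1$.

Clause (a) passes to the limit as usual. Suppose $v$ were a positive constant near a point $x_0$. Then $v_j+|\cdot-x_0|^{m+1}$ would have local minima at points $x_j\to x_0$. This contradicts Lemma 3.1 if $x_j=x_0$, and (3.3) otherwise. Negative constants are excluded in the same way. Hence $v$ is an eigenfunction for $\lambda$.

By (i), either $v>0$ in $\Omega$ or $v\le0$. In the second case, $v<0$ in $\Omega$ by Lemma 3.3. The two cases are treated alike, so let $v>0$. Choose $d_0$ with $Cd_0^\kappa<1$, where $C$ is the constant in (5.8). For large $j$, we have $v_j>0$ wherever $\operatorname{dist}(x,\partial\Omega)\ge d_0$. Then (5.8) forces $v_j^-\equiv0$, and $v_j>0$ by Lemma 3.3. Now (ii) gives $\lambda_j=\lambda$, a contradiction. ∎

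**Remark 5.3.** The positivity of $\mu$ is used in both Proposition 4.2 and Proposition 5.1. We make no claim about weights which vanish or change sign.

## Appendix A. Continuity of the gradient

For the model operators, Hölder estimates for the gradient are proved in [2, 8, 18]. We need only continuity, but for the modified equations (3.1), so we include a proof. As in [21], it uses the fact that a convex function of the gradient is a subsolution.

**Theorem A.1.** *If $f$ is locally Lipschitz, then every solution $u$ of (3.1) is of class $C^1$.*

*Proof.* By Lemma 3.4, $u$ is locally Lipschitz. The theorem follows from the two claims below.

*Claim 1. If $u$ is differentiable at $x_0$ with gradient $\xi$, then the Lipschitz constant of $u-\xi\cdot x$ in $B(x_0,r)$ tends to zero with $r$.*

Take $x_0=0$. For $\xi=0$, apply Lemma 3.4 with $L$ fixed and $r$ small. For $\xi\ne0$, fix $0<L\le|\xi|/2$ and put
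$$\varepsilon=r+r^{-1}\operatorname{osc}_{B_r}(u-\xi\cdot x),$$
which tends to zero with $r$. Let $\omega_r$ be as in Lemma 3.4. It suffices to show that for small $r$ and every $\bar x\in B_{r/2}$,
$$u(x)-u(y)-\xi\cdot(x-y)-L\omega_r(\ell)-\frac{32\varepsilon}r|x-\bar x|^2\le0\quad\text{on }\bar B_r\times\bar B_r.$$

At a positive maximum we have $|x-\bar x|<r/4$ and $0<\ell\le2\varepsilon r/L$, so both points are interior. Since $u$ is Lipschitz, also $\varepsilon|x-\bar x|^2/r\le C\ell$. Consequently $|q-\xi|\le L$ and $|p-q|^2+\ell^2\le C\varepsilon\ell/r$. Apply Lemma 3.2 with
$$A=L/\ell,\qquad Z=(64\varepsilon/r)I,\qquad\theta=C(\varepsilon\ell/r)^{1/2},\qquad e=(x-y)/\ell.$$
Since $\langle Ze,e\rangle-D^2\psi[e,-e]=L/r$, we get $L/r\le C(1+\varepsilon/r)$. This is false for small $r$.

*Claim 2. The function $u$ is differentiable at every point $x_0$.*

Let $s=\limsup_{x\to x_0}|Du(x)|$, taken over points of differentiability. If $s=0$, the claim is clear. Otherwise, let $\xi$ be a limit point of $Du$ at $x_0$ with $|\xi|=s$. Choose a ball $B$ about $x_0$ in which $u$ is $1.1s$-Lipschitz, and set
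$$w_\sigma(x)=\frac1\sigma\max_{y\in\bar B}\Big\{u(x)-u(y)+\xi\cdot(x-y)-\frac{\ell^2}{2\sigma}\Big\},\qquad w(x)=\limsup_{\sigma\to0,\ x'\to x}w_\sigma(x').$$
The function $w$ is bounded and upper semicontinuous. By Claim 1, $w=\frac12|Du+\xi|^2$ at the points of $B$ where $u$ is differentiable. Hence $w(x_0)\ge2s^2$.

If $y$ is a maximizer and $h=(x-y)/\sigma$, then $0\le w_\sigma(x)\le2.1s|h|-|h|^2/2$. Thus $w_\sigma(x)>1.8s^2$ implies $1.2s\le|h|\le4.2s$.

Let $w-\phi$ have a strict local maximum at a point where $w>1.8s^2$. Along a sequence $\sigma\to0$, the functions $w_\sigma-\phi$ have local maxima converging to this point, at which $w_\sigma>1.8s^2$. There we apply Lemma 3.2 with
$$\psi=\frac{\ell^2}{2\sigma}-\xi\cdot(x-y)+\sigma\phi(x),\qquad A=\frac1\sigma,\qquad Z=\sigma D^2\phi,\qquad\theta=C\sigma(1+|D\phi|).$$
Here $q=h-\xi$ satisfies $0.2s\le|q|\le5.2s$, and $|h_1-h_2|\le C\theta$. Dividing by $\sigma$ and passing to the limit, we find that
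$$\mathcal P^-(D^2w)\le C(1+|Dw|^2)\quad\text{in }\{w>1.8s^2\}$$
in the ordinary viscosity sense. For large $k$, the function $\hat w=\exp(k\max\{w,1.9s^2\})$ therefore satisfies $\mathcal P^-(D^2\hat w)\le C$ in $B$.

Put $z_r=\sup_{B(x_0,2r)}\hat w-\hat w$. The weak Harnack inequality [11, Theorem 4.8], which extends to lower semicontinuous supersolutions by inf-convolution, gives $\varepsilon_0>0$ such that
$$\Big(r^{-n}\int_{B(x_0,r)}z_r^{\varepsilon_0}\Big)^{1/\varepsilon_0}\le C\big(z_r(x_0)+r^2\big).$$
The right side tends to zero with $r$, by upper semicontinuity. Hence $\{w<2s^2-t\}$ has density zero at $x_0$ for every $t>0$. Since
$$|Du-\xi|^2=2|Du|^2+2s^2-2w\quad\text{almost everywhere},$$
the averages of $|Du-\xi|$ over $B(x_0,r)$ tend to zero. As $u$ is Lipschitz, it is differentiable at $x_0$. ∎

## References

1. S. N. Armstrong, Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations, *J. Differential Equations* 246 (2009).
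2. A. Attouchi, E. Ruosteenoja, Remarks on regularity for $p$-Laplacian type equations in non-divergence form, *J. Differential Equations* 265 (2018).
3. G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, *Differential Integral Equations* 4 (1991).
4. H. Berestycki, L. Nirenberg, S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, *Comm. Pure Appl. Math.* 47 (1994).
5. I. Birindelli, F. Demengel, First eigenvalue and maximum principle for fully nonlinear singular operators, *Adv. Differential Equations* 11 (2006).
6. I. Birindelli, F. Demengel, Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators, *Commun. Pure Appl. Anal.* 6 (2007).
7. I. Birindelli, F. Demengel, Eigenvalue and Dirichlet problem for fully-nonlinear operators in non-smooth domains, *J. Math. Anal. Appl.* 352 (2009).
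8. I. Birindelli, F. Demengel, Regularity and uniqueness of the first eigenfunction for singular fully nonlinear operators, *J. Differential Equations* 249 (2010).
9. I. Birindelli, F. Demengel, Uniqueness of the first eigenfunction for fully nonlinear equations: the radial case, *Z. Anal. Anwend.* 29 (2010).
10. L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, *Rev. Mat. Iberoamericana* 3 (1987).
11. L. A. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, Amer. Math. Soc., 1995.
12. M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).
13. G. Crasta, I. Fragalà, The Brunn–Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators, *Adv. Math.* 359 (2020).
14. G. Crasta, I. Fragalà, Faber–Krahn inequality for homogeneous normalized $p$-Laplacian type operators, arXiv:2610.23593 (2026).
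15. G. Crasta, I. Fragalà, B. Kawohl, On the first eigenvalue of the normalized $p$-Laplacian, *Proc. Amer. Math. Soc.* 148 (2020).
16. L. Damascelli, B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, *Calc. Var. Partial Differential Equations* 25 (2006).
17. G. Dávila, P. Felmer, A. Quaas, Harnack inequality for singular fully nonlinear operators and some existence results, *Calc. Var. Partial Differential Equations* 39 (2010).
18. C. Imbert, L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, *Adv. Math.* 233 (2013).
19. H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990).
20. H. Ishii, Y. Yoshimura, Demi-eigenvalues for uniformly elliptic Isaacs operators, preprint.
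21. T. Jin, L. Silvestre, Hölder gradient estimates for parabolic homogeneous $p$-Laplacian equations, *J. Math. Pures Appl.* 108 (2017).
22. P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877 (2026).
23. J. L. Lewis, K. Nyström, Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains, *Ann. Sci. École Norm. Sup.* 40 (2007).
24. P. Lindqvist, On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$, *Proc. Amer. Math. Soc.* 109 (1990).
25. K. Miller, Barriers on cones for uniformly elliptic operators, *Ann. Mat. Pura Appl.* 76 (1967).
26. A. Quaas, B. Sirakov, Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators, *Adv. Math.* 218 (2008).
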